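\documentclass[a4paper]{amsart}

\usepackage{mathtools, amsthm, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{thmintro}{Theorem}
\renewcommand*{\thethmintro}{\Alph{thmintro}}

\theoremstyle{remark}
\newtheorem{rmk}[lma]{Remark}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ran}{\mathsf{r}}
\newcommand{\sou}{\mathsf{s}}
\newcommand{\Fp}{F_{\lambda}^{p}}
\newcommand{\Fpast}{F_{\lambda}^{p,\ast}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\andSep}{\quad\text{and}\quad}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\title[A direct proof of rigidity for pseudofunction algebras]{A direct proof of rigidity for pseudofunction algebras of \'etale groupoids}
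\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47L10; Secondary 22A22, 46B04.}

\begin{document}

\begin{abstract}
Gardella, Palmstr{\o}m and Thiel proved that a Hausdorff, ample groupoid is determined by its $I$-norm algebra and, for $p\neq 2$, by its reduced $L^p$-operator algebra and by its symmetrized $p$-pseudofunction algebra.
We give a short, elementary proof, in which the groupoid isomorphism is read off from the algebra isomorphism one arrow at a time.
The proof applies to all Hausdorff, \'etale groupoids and describes every isometric isomorphism.

By a separate short argument, we prove Rako\v{c}evi\'c's conjecture on the Moore-Penrose inverse for all unital Banach algebras.
\end{abstract}

\maketitle

\section{Introduction}

Wendel \cite{Wen51} showed that every isometric isomorphism $L^1(G)\to L^1(H)$ of group algebras is assembled from an isomorphism of locally compact groups $G\to H$ and a character of $G$.
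In particular, $L^1(G)$ determines $G$.
Gardella and Thiel \cite{GarThi22} reached the same conclusion for the algebra $\Fp(G)$ of $p$-pseudofunctions when $p\neq 2$.
The exponent $2$ has to be excluded, since the $\rm C^*$-algebra of a finite abelian group retains only the order of the group.

For a Hausdorff, \'etale groupoid $\calG$, the corresponding completions of $C_c(\calG)$ are the $I$-norm algebra $L^I(\calG)$, the reduced $L^p$-operator algebra $\Fp(\calG)$, and its symmetrization $\Fpast(\calG)$; see Paragraph~\ref{pgr:algebras}.
Choi, Gardella and Thiel \cite{ChoGarThi24} recovered $\calG$ from $\Fp(\calG)$, for $p\neq 2$, when $\calG$ is topologically principal with compact unit space.
Gardella, Palmstr{\o}m and Thiel \cite[Theorems~A and~B]{GarPalThi25} allowed arbitrary isotropy, and proved the following theorem for \emph{ample} groupoids.
The purpose of this paper is to give a simpler proof, which turns out to have no use for ampleness.

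\begin{thmintro}[See Corollaries~\ref{cor:Lp} and~\ref{cor:LI}]
\label{thm:A}
For Hausdorff, \'etale groupoids $\calG$ and $\calH$, and for $p\in[1,\infty)\setminus\{2\}$, each of the following conditions holds if and only if $\calG\cong\calH$ as topological groupoids:
\begin{enumerate}
\item $L^I(\calG)$ and $L^I(\calH)$ are isometrically isomorphic.
\item $\Fp(\calG)$ and $\Fp(\calH)$ are isometrically isomorphic.
\item $\Fpast(\calG)$ and $\Fpast(\calH)$ are isometrically isomorphic.
\end{enumerate}
\end{thmintro}

Throughout, isomorphisms of Banach algebras are complex linear and multiplicative, and no compatibility with involutions is assumed.

The proof in \cite{GarPalThi25} passes through an invariant.
It shows that the Moore-Penrose partial isometries in a suitable Banach algebra form an inverse semigroup, and that Moore-Penrose inversion is continuous, so that their homotopy classes form an inverse semigroup as well.
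For $\Fp(\calG)$, the latter is identified with the semigroup of compact, open bisections, from which $\calG$ is obtained by Exel's theorem on tight groupoids \cite{Exe10}.
The result is then transferred to the symmetrized algebras.

We need none of these steps, because we work with the isomorphism $\Phi$ itself.
It preserves the functions on the unit space, so the two unit spaces may be identified.
Given an arrow $x\in\calG$, take a bump function $k$ at $x$ which is supported in a bisection.
Then $\Phi(k)$ and $\Phi(k^*)$ are contractions on $\ell^p(\calH)$ whose two products are diagonal.
Hence $\Phi(k)$ is an invertible isometry between the fixed spaces of these products, and the fixed spaces are again $\ell^p$-spaces.
Such an isometry permutes the standard basis vectors up to scalars, and so
\[
\Phi(k)\delta_{\sou(x)}=c(x)\delta_{\theta(x)}
\]
for some $c(x)\in\TT$ and some arrow $\theta(x)\in\calH$.
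A direct check shows that $\theta$ is the desired isomorphism.
This treats the three algebras at once, and it yields the groupoid version of Wendel's formula.

\begin{thmintro}[See Theorem~\ref{thm:main} and Remark~\ref{rmk:converse}]
\label{thm:B}
In each of the three cases of Theorem~\ref{thm:A}, the isometric isomorphisms are exactly the maps $\Phi$ given by
\[
\Phi(a)(\theta(x))=c(x)a(x),
\]
where $\theta\colon\calG\to\calH$ is an isomorphism of topological groupoids and $c\colon\calG\to\TT$ is a continuous homomorphism.
\end{thmintro}

Beyond the basic properties of \'etale groupoids, the proof uses only Urysohn's lemma, partitions of unity, and Gelfand duality for $C_0(X)$.
The required fact about isometries of $\ell^p$, due to Banach \cite{Ban32} and Lamperti \cite{Lam58}, is reproved in Lemma~\ref{lma:Lamperti}.

Several ingredients come from earlier work.
Locating $C_0(\calG^{(0)})$ by means of hermitian elements is the method of \cite[Proposition~5.1]{ChoGarThi24} and \cite[Lemma~3.7]{GarPalThi25}.
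The Banach-Lamperti theorem is applied in the regular representation in \cite{GarThi22} and in \cite[Proposition~3.11]{GarPalThi25}.
Pairs such as $(k,k^*)$ are instances of the admissible pairs of \cite{ChoGarThi24}, which are modeled on the normalizers in \cite{Ren08} and are developed further in \cite{HetOrt23, GarGun26}.
Our simplification comes from two observations: the Banach-Lamperti theorem applies to a contractive pair even when its products are not idempotent, and it suffices to follow a single basis vector.

Formulas like the one in Theorem~\ref{thm:B} also have precedents.
Cordeiro \cite{Cor17} obtained one for isomorphisms $C_c(\calG)\to C_c(\calH)$ that are assumed to preserve the diagonal and are isometric for a one-sided $I$-norm.
Automorphisms of pseudofunction algebras are studied in terms of cocycles in \cite{GarPalThi25b}, and Gardella and Roland \cite{GarRol26} describe the isometric isomorphisms of $\ell^1$-crossed products, whose norm differs from the $I$-norm.
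We are not aware of an earlier proof of Theorem~\ref{thm:A} or~\ref{thm:B} for general Hausdorff, \'etale groupoids.

The machinery of \cite{GarPalThi25} has a second application, namely a proof of Rako\v{c}evi\'c's conjecture \cite{Rak88} for a class of Banach algebras containing the unital $L^p$-operator algebras \cite[Theorem~C]{GarPalThi25}.
This too has a short proof, based on a theorem of Sinclair \cite{Sin71}, which requires no hypothesis on the algebra.

\begin{thmintro}[See Theorem~\ref{thm:MP}]
Rako\v{c}evi\'c's conjecture is true in every unital Banach algebra.
\end{thmintro}

\section{Isometries between \texorpdfstring{$\ell^p$}{lp}-spaces}
\label{sec:lp}

This section contains the only use of the assumption $p\neq 2$.
We recall Lamperti's argument (Lemma~\ref{lma:Lamperti}) and draw two consequences (Lemma~\ref{lma:diagonal}), one for the units of a groupoid and one for its arrows.

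Fix $p\in[1,\infty)\setminus\{2\}$.
For a set $Y$, we write $\delta_y$, for $y\in Y$, for the standard basis vectors of $\ell^p(Y)$, and $\CC Y$ for their linear span.
A bounded operator on $\ell^p(Y)$ is \emph{diagonal} if every $\delta_y$ is an eigenvector.

\begin{lma}[Banach, Lamperti]
\label{lma:Lamperti}
Let $T\colon\ell^p(Y)\to\ell^p(Z)$ be an invertible linear isometry, and let $y\in Y$.
Then $T\delta_y=c\delta_z$ for some $c\in\TT$ and $z\in Z$.
\end{lma}
\begin{proof}
Let $\alpha,\beta\in\CC$.
For $p>2$, the parallelogram law and the strict convexity of $t\mapsto t^{p/2}$ give
\[
|\alpha+\beta|^p+|\alpha-\beta|^p
\geq 2\big(|\alpha|^2+|\beta|^2\big)^{p/2}
\geq 2|\alpha|^p+2|\beta|^p,
\]
where the second inequality is strict unless $\alpha\beta=0$.
For $p<2$, the same holds with both inequalities reversed.
Summing over coordinates, we see that two vectors $\xi$ and~$\eta$ have disjoint supports if and only if
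\[
\|\xi+\eta\|^p+\|\xi-\eta\|^p=2\|\xi\|^p+2\|\eta\|^p.
\]
Hence $T^{-1}$ preserves disjointness of supports.
Since $\delta_y$ is not a sum of two nonzero vectors with disjoint supports, neither is the unit vector $T\delta_y$.
\end{proof}

Part~(1) below is the well-known fact that hermitian operators on $\ell^p$ are diagonal.

\begin{lma}
\label{lma:diagonal}
Let $S$ and $T$ be bounded operators on $\ell^p(Y)$.
\begin{enumerate}
\item
If $\|\exp(itT)\|\leq 1$ for all $t\in\RR$, then $T$ is diagonal.
\item
Suppose that $S$ and $T$ are contractions and that $ST$ and $TS$ are diagonal.
If $ST\delta_y=\delta_y$, then $T\delta_y=c\delta_z$ for some $c\in\TT$ and $z\in Y$.
\end{enumerate}
\end{lma}
\begin{proof}
(1)
Let $y\in Y$.
Each $\exp(itT)$ is an invertible isometry, so $\exp(itT)\delta_y$ is a multiple of a basis vector by Lemma~\ref{lma:Lamperti}.
For small $t$, its distance to $\delta_y$ is less than~$1$, so it lies in $\CC\delta_y$.
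Differentiating at $t=0$ gives $T\delta_y\in\CC\delta_y$.

(2)
Since $ST$ and $TS$ are diagonal, their spaces of fixed vectors are $\ell^p(E)$ and~$\ell^p(F)$ for some $E,F\subseteq Y$, and $y\in E$.
If $ST\xi=\xi$, then $TS(T\xi)=T\xi$.
Thus $T$ maps $\ell^p(E)$ into $\ell^p(F)$, and likewise $S$ maps $\ell^p(F)$ into $\ell^p(E)$.
These restrictions are mutually inverse contractions, hence isometries, and Lemma~\ref{lma:Lamperti} applies.
\end{proof}

\section{The unit space in pseudofunction algebras}
\label{sec:algebras}

Here we recall the three algebras, realize their elements as functions on the groupoid, and show that isometric isomorphisms preserve the functions on the unit space (Proposition~\ref{prp:units}).
General references for groupoids are \cite{Ren80, Sim17}.

\begin{pgr}[\'Etale groupoids]
\label{pgr:groupoids}
A \emph{Hausdorff, \'etale groupoid} is a locally compact, Hausdorff topological groupoid $\calG$ whose source and range maps $\sou,\ran\colon\calG\to\calG^{(0)}$ are local homeomorphisms.
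We make no countability assumptions.
The unit space $\calG^{(0)}$ is clopen, and we put $\calG_u=\sou^{-1}(u)$ for $u\in\calG^{(0)}$.
A \emph{bisection} is a set on which $\sou$ and~$\ran$ are injective.
The open bisections form a basis for the topology, and $\calG$ is called \emph{ample} if the compact, open ones already do.

We write $\supp(f)=\{x: f(x)\neq 0\}$ for the open support of a continuous function.
For an open set $U\subseteq\calG$, we regard $C_c(U)$ as a subspace of $C_c(\calG)$.
By a partition of unity, $C_c(\calG)$ is spanned by the spaces $C_c(U)$ with $U$ an open bisection.
It is a $\ast$-algebra under
\[
(fg)(x)=\sum_{yz=x}f(y)g(z) \andSep f^*(x)=\overline{f(x^{-1})}.
\]
In particular, for $d\in C_c(\calG^{(0)})$ we have
\begin{equation}
\label{eq:module}
(df)(x)=d(\ran(x))f(x) \andSep (fd)(x)=f(x)d(\sou(x)).
\end{equation}
If $U$ is an open bisection and $f\in C_c(U)$, then $f^*f$ and $ff^*$ lie in $C_c(\calG^{(0)})$, and $(f^*f)(\sou(x))=|f(x)|^2$ for $x\in U$.
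\end{pgr}

\begin{pgr}[Pseudofunction algebras]
\label{pgr:algebras}
For $p\in[1,\infty)$, the left regular representation of $C_c(\calG)$ on $\ell^p(\calG)$ is given by
\begin{equation}
\label{eq:regular}
\lambda(f)\delta_y=\sum_{x\in\calG_{\ran(y)}}f(x)\delta_{xy}.
\end{equation}
If $f$ is supported in a bisection, then $\lambda(f)$ is a weighted partial permutation of the basis, of norm $\|f\|_\infty$.
By linearity, every $\lambda(f)$ is bounded.
The algebras $\Fp(\calG)$ and $\Fpast(\calG)$ are the completions of $C_c(\calG)$ in the norms
\[
\|\lambda(f)\| \andSep \max\big\{\|\lambda(f)\|,\|\lambda(f^*)\|\big\},
\]
respectively.
Both norms equal $\|f\|_\infty$ when $f$ is supported in a bisection.
For $p=1$ we have $\|\lambda(f)\|=\sup_y\|\lambda(f)\delta_y\|$, so the second norm is the \emph{$I$-norm}
\[
\|f\|_I=\max\Big\{\sup_{u\in\calG^{(0)}}\sum_{\sou(x)=u}|f(x)|,\ \sup_{u\in\calG^{(0)}}\sum_{\ran(x)=u}|f(x)|\Big\}.
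\]
The $I$-norm completion $L^I(\calG)$ is therefore $F^{1,\ast}_\lambda(\calG)$.

By a \emph{pseudofunction algebra of $\calG$} we mean one of the algebras $\Fp(\calG)$ or $\Fpast(\calG)$ with $p\in[1,\infty)\setminus\{2\}$.
The map $\lambda$ extends to a contractive representation of such an algebra, and we abbreviate $\lambda(a)\xi$ to $a\xi$.
\end{pgr}

\begin{pgr}[Elements as functions]
\label{pgr:functions}
Let $A$ be a pseudofunction algebra of $\calG$.
As in \cite{Ren80}, we associate to $a\in A$ the function $a(x):=(a\delta_{\sou(x)})(x)$ on $\calG$.
This is the identity on $C_c(\calG)$, and $|a(x)|\leq\|a\|$, so the function belongs to $C_0(\calG)$.
By continuity in each coordinate, \eqref{eq:regular} holds for all elements of $A$.

If the function of $a$ vanishes, then $\lambda(a)=0$ by \eqref{eq:regular}.
In the symmetrized case, the involution extends to $A$ with $a^*(x)=\overline{a(x^{-1})}$, so that also $\lambda(a^*)=0$.
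In either case $a=0$.
We may therefore regard $A$ as a subspace of $C_0(\calG)$.
For a unit $u$, the vector $a\delta_u$ is just the restriction of $a$ to $\calG_u$.

Since $\calG^{(0)}$ is a bisection, the closure of $C_c(\calG^{(0)})$ in $A$ is $C_0(\calG^{(0)})$, with the supremum norm and the pointwise product, and \eqref{eq:module} extends to $d\in C_0(\calG^{(0)})$ and $f\in A$.
Such a function $d$ acts diagonally, by $d\delta_y=d(\ran(y))\delta_y$.
Conversely, if $\lambda(a)$ is diagonal, then $a$ vanishes off $\calG^{(0)}$, and so $a\in C_0(\calG^{(0)})$.
\end{pgr}

\begin{prp}
\label{prp:units}
Let $A$ and $B$ be pseudofunction algebras of Hausdorff, \'etale groupoids $\calG$ and $\calH$, and let $\Phi\colon A\to B$ be an isometric isomorphism.
Then $\Phi(C_0(\calG^{(0)}))=C_0(\calH^{(0)})$.
\end{prp}
\begin{proof}
Put $\pi=\lambda\circ\Phi$.
Choose a net $(e_j)_j$ in $C_c(\calG^{(0)})$ with $0\leq e_j\leq 1$ which is eventually equal to $1$ on each compact subset of $\calG^{(0)}$.
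By \eqref{eq:module}, it is a contractive approximate identity for $A$, and so $(\Phi(e_j))_j$ is one for $B$.
Each basis vector $\delta_y$, for $y\in\calH$, is fixed by some element of $C_c(\calH^{(0)})\subseteq B$.
It follows that $\pi(e_j)\to 1$ strongly.

Let $d\in C_0(\calG^{(0)})$ be real-valued, and let $t\in\RR$.
The operators
\[
\exp(it\pi(d))\,\pi(e_j)=\pi\big(e^{itd}e_j\big)
\]
are contractions, because $\|e^{itd}e_j\|_\infty\leq 1$, and hence so is their strong limit $\exp(it\pi(d))$.
By part~(1) of Lemma~\ref{lma:diagonal}, the operator $\pi(d)$ is diagonal, that is, $\Phi(d)\in C_0(\calH^{(0)})$.
Linearity gives one inclusion, and the same argument for $\Phi^{-1}$ gives the other.
\end{proof}

\section{Constructing the groupoid isomorphism}
\label{sec:main}

We now describe the isometric isomorphisms between pseudofunction algebras (Theorem~\ref{thm:main}), and deduce the rigidity statements (Corollaries~\ref{cor:Lp} and~\ref{cor:LI}).

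A \emph{bump at $x\in\calG$} is a function $k\in C_c(U)$, for some open bisection $U$, such that $0\leq k\leq 1$ and $k=1$ on a neighborhood of $x$.
It satisfies $k\delta_y=\delta_{xy}$ whenever $\ran(y)=\sou(x)$, and in particular $k\delta_{\sou(x)}=\delta_x$.
Given a compact subset $K$ of an open bisection $U$, Urysohn's lemma provides a single $k\in C_c(U)$ which is a bump at every point of $K$.

\begin{thm}
\label{thm:main}
Let $A$ and $B$ be pseudofunction algebras of Hausdorff, \'etale groupoids $\calG$ and $\calH$, and let $\Phi\colon A\to B$ be an isometric isomorphism.
Then there are an isomorphism of topological groupoids $\theta\colon\calG\to\calH$ and a continuous homomorphism $c\colon\calG\to\TT$ such that
\begin{equation}
\label{eq:Wendel}
\Phi(a)(\theta(x))=c(x)a(x)
\end{equation}
for all $a\in A$ and $x\in\calG$.
\end{thm}
\begin{proof}
By Proposition~\ref{prp:units} and Gelfand duality, we may identify $\calG^{(0)}$ and $\calH^{(0)}$ with one space $X$ in such a way that $\Phi(d)=d$ for all $d\in C_0(X)$.
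Then
\begin{equation}
\label{eq:local}
\Phi(ad)\delta_u=d(u)\Phi(a)\delta_u
\end{equation}
for all $a\in A$, $d\in C_0(X)$ and $u\in X$.

\medskip

\textbf{Claim 1:} \emph{For every $x\in\calG$ there are $\theta(x)\in\calH_{\sou(x)}$ and $c(x)\in\TT$ such that $\Phi(k)\delta_{\sou(x)}=c(x)\delta_{\theta(x)}$ for every bump $k$ at $x$.}

Put $u=\sou(x)$, and let $k$ be a bump at $x$.
The elements $\Phi(k)$ and $\Phi(k^*)$ have norm one.
Their products $\Phi(k^*k)=k^*k$ and $\Phi(kk^*)=kk^*$ lie in $C_0(X)$, so they act diagonally, and the first one fixes $\delta_u$.
By part~(2) of Lemma~\ref{lma:diagonal}, the vector $\Phi(k)\delta_u$, which is supported in $\calH_u$, has the required form.

To see that it does not depend on $k$, let $l$ be another bump at $x$.
Choose an open neighborhood $W$ of $x$ on which $k=l=1$, and $d\in C_c(\sou(W))$ with $d(u)=1$.
Since $k$ and $l$ are supported in bisections containing $W$, both $kd$ and $ld$ equal $d\circ\sou$ on~$W$ and vanish elsewhere.
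Thus $kd=ld$, and \eqref{eq:local} gives $\Phi(k)\delta_u=\Phi(l)\delta_u$.

\medskip

Define a linear map $V\colon\CC\calG\to\CC\calH$ by $V\delta_x=c(x)\delta_{\theta(x)}$.

\medskip

\textbf{Claim 2:} \emph{If $f\in C_c(\calG)$, then $\Phi(f)\delta_u=V(f\delta_u)$ for all $u\in X$, and $\Phi(f)$ belongs to $C_c(\calH)$.}

By linearity, we may assume that $f\in C_c(U)$ for an open bisection $U$.
Choose $k\in C_c(U)$ which is a bump at every point of $\supp(f)$, and put $d=f\circ(\sou|_U)^{-1}$, which lies in $C_c(\sou(U))$.
Then $f=kd$, so that
\[
f\delta_u=d(u)\,k\delta_u \andSep \Phi(f)\delta_u=d(u)\,\Phi(k)\delta_u.
\]
If $d(u)=0$, then both vectors vanish.
Otherwise $u=\sou(x)$ for some $x\in\supp(f)$, and Claim~1 gives $\Phi(k)\delta_u=c(x)\delta_{\theta(x)}=V(k\delta_u)$.
This proves the formula.
It also shows that $|\Phi(k)|=1$ wherever $\Phi(f)$ is nonzero.
Since $\Phi(k)$ vanishes at infinity, $\Phi(f)$ vanishes outside a compact set.

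\medskip

\textbf{Claim 3:} \emph{The map $\theta$ is a homeomorphism, $c$ is continuous, and \eqref{eq:Wendel} holds.}

Claims~1 and~2 apply to $\Phi^{-1}$ as well, and give a linear map $V'\colon\CC\calH\to\CC\calG$.
For $f\in C_c(\calG)$ and $u\in X$, we have $\Phi(f)\in C_c(\calH)$, and therefore
\[
V'V(f\delta_u)=V'(\Phi(f)\delta_u)=f\delta_u.
\]
Every $\delta_x$ has the form $f\delta_u$, so $V'V$ is the identity, and by symmetry so is $VV'$.
Hence $\theta$ is bijective.

Evaluating the formula of Claim~2 at $\theta(x)$, with $u=\sou(x)$, now gives \eqref{eq:Wendel} for $a\in C_c(\calG)$, and the general case follows by density.
In particular,
\[
\theta(\supp(a))=\supp(\Phi(a)).
\]
As $a$ runs through $A$, the sets $\supp(a)$ and $\supp(\Phi(a))$ run through bases for the topologies of $\calG$ and $\calH$, so $\theta$ is a homeomorphism.
If $k$ is a bump at $x$, then $c=\Phi(k)\circ\theta$ near $x$, so $c$ is continuous.

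\medskip

\textbf{Claim 4:} \emph{The map $\theta$ is a groupoid isomorphism, and $c$ is a homomorphism.}

Let $l$ be a bump at $y\in\calG$, and let $d\in C_0(X)$.
Evaluating $\Phi(dl)=d\Phi(l)$ at $\theta(y)$, using \eqref{eq:module} and \eqref{eq:Wendel}, we get $d(\ran(y))=d(\ran(\theta(y)))$.
Since $d$ is arbitrary, $\theta$ preserves ranges.
It preserves sources by Claim~1, so $(x,y)$ is composable if and only if $(\theta(x),\theta(y))$ is.

Let $(x,y)$ be composable, let $k$ and $l$ be bumps at $x$ and $y$, and put $u=\sou(y)$.
Then $kl\delta_u=\delta_{xy}$, and Claims~1 and~2 give
\[
c(xy)\delta_{\theta(xy)}
=\Phi(k)\Phi(l)\delta_u
=c(y)\Phi(k)\delta_{\theta(y)}
=c(x)c(y)\delta_{\theta(x)\theta(y)}.
\]
The last step follows from \eqref{eq:regular}, because the restriction of $\Phi(k)$ to $\calH_{\ran(\theta(y))}=\calH_{\sou(x)}$ is $c(x)\delta_{\theta(x)}$.
Thus $\theta(xy)=\theta(x)\theta(y)$ and $c(xy)=c(x)c(y)$.
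\end{proof}

\begin{rmk}
\label{rmk:converse}
Conversely, let $\theta\colon\calG\to\calH$ be an isomorphism of topological groupoids, and let $c\colon\calG\to\TT$ be a continuous homomorphism.
Then \eqref{eq:Wendel} defines a $\ast$-isomorphism $\Phi\colon C_c(\calG)\to C_c(\calH)$.
For every $p$, the invertible isometry $V\colon\ell^p(\calG)\to\ell^p(\calH)$ given by $V\delta_x=c(x)\delta_{\theta(x)}$ satisfies $\lambda(\Phi(f))V=V\lambda(f)$, by \eqref{eq:regular}.
Hence $\Phi$ extends to isometric isomorphisms $\Fp(\calG)\to\Fp(\calH)$ and $\Fpast(\calG)\to\Fpast(\calH)$, and these satisfy \eqref{eq:Wendel} by continuity.
\end{rmk}

\begin{cor}
\label{cor:Lp}
For Hausdorff, \'etale groupoids $\calG$ and $\calH$, and $p\in[1,\infty)\setminus\{2\}$, we have
\[
\Fp(\calG)\cong\Fp(\calH)
\iff \calG\cong\calH
\iff \Fpast(\calG)\cong\Fpast(\calH),
\]
where the isomorphisms of algebras are isometric.
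\end{cor}
\begin{proof}
Either isomorphism of algebras gives $\calG\cong\calH$ by Theorem~\ref{thm:main}.
For the converse, take $c=1$ in Remark~\ref{rmk:converse}.
\end{proof}

Since $L^I(\calG)=F^{1,\ast}_\lambda(\calG)$, the case $p=1$ completes the proof of Theorem~\ref{thm:A}.

\begin{cor}
\label{cor:LI}
Two Hausdorff, \'etale groupoids $\calG$ and $\calH$ are isomorphic if and only if $L^I(\calG)$ and $L^I(\calH)$ are isometrically isomorphic.
\end{cor}

\section{Continuity of Moore-Penrose inversion}
\label{sec:MP}

This section is independent of the previous ones.
We prove the conjecture of Rako\v{c}evi\'c \cite{Rak88}, in the form stated in \cite[Section~2]{GarPalThi25}.
For $\rm C^*$-algebras it was proved in \cite{Rak93}.

\begin{pgr}[Hermitian elements and Moore-Penrose inverses]
Let $A$ be a complex Banach algebra with a unit of norm one.
An element $h\in A$ is \emph{hermitian} if $\|\exp(ith)\|=1$ for all $t\in\RR$.
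We use two classical facts: the hermitian elements form a real vector space \cite[Section~5]{BonDun71}, and the norm of a hermitian element $h$ equals its spectral radius $\rho(h)$ \cite{Sin71}.
The latter gives
\begin{equation}
\label{eq:Sinclair}
\|h\|^2=\rho(h)^2=\rho(h^2)\leq\|h^2\|.
\end{equation}
A \emph{Moore-Penrose inverse} of $a\in A$ is an element $a^\dag$ such that $aa^\dag a=a$ and $a^\dag aa^\dag=a^\dag$, and such that the idempotents $aa^\dag$ and $a^\dag a$ are hermitian.
\end{pgr}

\begin{thm}
\label{thm:MP}
Let $a_n\to a$ in a unital Banach algebra, and suppose that $a$ and all $a_n$ have Moore-Penrose inverses.
Then $(a_n^\dag)_n$ converges to $a^\dag$ if and only if it is bounded.
\end{thm}
\begin{proof}
Convergent sequences are bounded.
Conversely, assume that $(a_n^\dag)_n$ is bounded, and put $e=aa^\dag$, $f=a^\dag a$, $e_n=a_na_n^\dag$ and $f_n=a_n^\dag a_n$.
The sequences $(e_n)_n$ and $(f_n)_n$ are bounded.
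Using $(1-e)a=0=a(1-f)$, and likewise for $a_n$, we get
\begin{align*}
(e_n-e)^2&=(1-e)(a_n-a)a_n^\dag+(1-e_n)(a-a_n)a^\dag\to 0,\\
(f_n-f)^2&=a_n^\dag(a_n-a)(1-f)+a^\dag(a-a_n)(1-f_n)\to 0.
\end{align*}
Since $e_n-e$ and $f_n-f$ are hermitian, \eqref{eq:Sinclair} shows that $e_n\to e$ and $f_n\to f$.
We conclude with a version of the standard perturbation identity for pseudoinverses (compare \cite{Wed73}), which is verified by expanding the right-hand side:
\[
a_n^\dag-a^\dag=a_n^\dag(a-a_n)a^\dag+a_n^\dag(e_n-e)+(f_n-f)a^\dag\to 0.\qedhere
\]
\end{proof}

\end{document}
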